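# Stochastic gradient descent and biased random organization share one small-step absorbing transition at every batch size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separation of classes during learning can be modelled by stochastic gradient descent (SGD) on overlapping spheres. Earlier work matched two moments of the SGD step to those of biased random organization (BRO) at batch fraction 3/4, and found numerically that both have the same critical packing fraction at small steps. We prove an equivalence that holds for every batch fraction and every bounded law of kick amplitudes. As the step $h$ vanishes, the absorption time and final packing are those of one deterministic flow, up to errors of order $\sqrt h$, provided no two centers collide. Under incremental compression this proviso is automatic, and all schemes have the same critical packing fraction in any dimension. For random starts in up to three dimensions, with the kick rounded in an arbitrarily small core, the equivalence extends to a joint limit of many particles and small steps. Near a jammed packing the transition takes place in a window of width $O(h)$, with an explicit constant independent of system size. Beyond this window the activity is given exactly by a linear program on the contact network.

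---

Stochastic gradient descent (SGD) lowers a loss by following the gradient of a random subset of its terms. In representation learning, the loss penalizes overlaps between the neural manifolds of different classes. If each manifold is replaced by a sphere, learning becomes a packing process that halts when no overlap remains [1].

Processes of this kind are familiar from random organization [2], which has an absorbing phase at low density and an active phase at high density. In biased random organization (BRO), overlapping particles are kicked apart along their line of centers. For small kicks its transition approaches jamming [3,4].

Zhang and Martiniani [1] connected the two problems. They showed that the Gaussian approximations of BRO and SGD coincide at batch fraction $b_f=3/4$, and obtained a similar result for random coordinate descent (RCD). Their simulations gave a common limit $\phi_c\approx0.64$ for all batch fractions, with scaling compatible with the Manna class. Anand, Zhang and Martiniani [5] extended the approximation to correlated kicks. Later simulations found that the limiting density depends on preparation [6], that Manna scaling breaks down near jamming, and that activity correlates with force chains [7].

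These results leave the equality of the thresholds unproved. The force jumps at contact, so error estimates for smooth diffusion approximations do not apply. General theorems show that nonsmooth SGD approaches a subgradient flow [8,9]. However, closeness of paths does not decide absorption, because the flow stops on the boundary of the absorbing set, where an arbitrarily small error creates overlaps.

In this work, we prove that only the mean kick matters for absorption at small steps. We first identify the limiting absorption time and deduce the equality of critical packing fractions. We then let the number of particles diverge. Finally, we bound the width of the transition and compute the activity just above it. All proofs are in the Appendix.

**BRO, SGD and RCD as one family of weighted kicks.** Consider $N$ spheres of diameter $\sigma\le1$ in a $d$-dimensional periodic box of side $L>2$. Write $r_{ij}$ for the distance between centers and $\mathbf n^{ij}=(\mathbf x^i-\mathbf x^j)/\max(r_{ij},r_0)$. The models of Ref. [1] have $r_0=0$, and coincident particles are then kicked in any direction. We also allow a core radius $0<r_0\le\sigma/2$, which weakens the kick between nearly coincident centers.

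A *scheme* is an update

$$\mathbf x^i_{k+1}=\mathbf x^i_k+h\sum_{j:\,r_{ij}<\sigma}w^{ij}_k\,\mathbf n^{ij},\qquad \mathbb E\,w_k^{ij}=1,\quad \mathbb E\,(w_k^{ij})^2\le\mu . \tag{1}$$

The arrays $w_k$ are bounded, and are independent and identically distributed across steps. Correlations within a step are arbitrary, so kicks need not be reciprocal.

Let $u$ be uniform on $[0,1]$ and let $\theta$ be Bernoulli with mean $b_f$. With the kick size $\epsilon$ and learning rate $\alpha$ of Ref. [1], the four models are:

| Model | $w^{ij}$ | $h$ | $\mu$ |
|---|---|---|---|
| Pairwise BRO | $2u^{ij}=2u^{ji}$ | $\epsilon/2$ | $4/3$ |
| Individual-particle BRO | $2u^i$ | $\epsilon/2$ | $4/3$ |
| SGD | $\theta^{ij}/b_f=\theta^{ji}/b_f$ | $\alpha b_f/2$ | $1/b_f$ |
| RCD | $\theta^i/b_f$ | $\alpha b_f/2$ | $1/b_f$ |

The matching conditions of Ref. [1] equate both $h$ and $\mu$. We will need only the first.

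**A deterministic flow sets the absorption time of every scheme.** Let $V=\sum_{i<j}U(r_{ij})$, where $U(r)=\int_r^\sigma s\,ds/\max(s,r_0)$ for $r<\sigma$ and $U=0$ otherwise. For $r_0=0$ this is the linear potential $\sigma-r$. A *packing* is a configuration with $V=0$.

We call a force $\mathbf F\in\mathbb R^{dN}$ *admissible* if

$$\mathbf F^i=\sum_jf_{ij}\mathbf n^{ij},\qquad f_{ij}=f_{ji}\in\begin{cases}\{1\},&r_{ij}<\sigma,\\ [0,1],&r_{ij}=\sigma,\\ \{0\},&r_{ij}>\sigma.\end{cases} \tag{2}$$

These are the forces that appear in the statics of linear soft spheres [10]. The *flow* $\mathbf X(t)$ is the Lipschitz path whose velocity is admissible at almost every time. It is unique and satisfies $\dot V=-|\dot{\mathbf X}|^2$, except that for $r_0=0$ we define it only until two centers coincide.

A start is *regular* if the flow is defined for all time. Every start is regular if $r_0>0$. For $r_0=0$, every start with $V<\sigma$ is regular, since a coincidence costs energy $\sigma$.

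A *self-stress* of a packing is a nonzero set of nonnegative contact forces that balances on every particle. A diameter is *exceptional* if some packing with that diameter has a self-stress. These are the critical diameters of Ref. [11], and for given $N$, $d$ and $L$ there are finitely many (see Appendix).

Let $\tau$ be the number of steps a scheme takes to reach a packing, and $T_*$ the time the flow takes. Either may be infinite.

**Theorem 1.** *Fix $N$, $d$, a nonexceptional diameter, a regular start $\mathbf X(0)$ and any scheme. Let $h\to0$ and $\mathbf x_0\to\mathbf X(0)$, and put $\omega=\sqrt h+|\mathbf x_0-\mathbf X(0)|$.*

*(a) If $T_*<\infty$, then $h\tau-T_*$ and $\mathbf x_\tau-\mathbf X(T_*)$ are $O(\omega)$ in probability.*

*(b) If $T_*=\infty$, then $h\tau\to\infty$ in probability.*

*(c) Suppose that, for some $t_0$ and $E>V(\mathbf X(t_0))$, the connected component of $\{V\le E\}$ containing $\mathbf X(t_0)$ contains no packing and, if $r_0=0$, no coincident centers. Then $\mathbb P(\tau\le e^{c/h})\to0$ for some $c>0$.*

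The rate $\sqrt h$ is optimal. For two particles under pairwise BRO, $\tau$ is a renewal time with fluctuations of order $h^{-1/2}$.

**All schemes share one critical packing fraction.** Consider first incremental compression of the unmodified models, $r_0=0$. Begin with any packing of diameter $\sigma_0$, for example random points with $\sigma_0$ below their smallest separation. Pass through finitely many nonexceptional diameters with

$$\sigma_{l-1}<\sigma_l\le\left(1+5^{-d}/N\right)\sigma_{l-1}.$$

Allow $T/h$ steps at each stage, and let $\phi_c$ be the packing fraction of the first stage that fails to absorb. Run the flow through the same stages, and let $\phi_J$ belong to the first stage with $T_*=\infty$. Each is set to $\infty$ if no stage fails.

**Corollary.** *For all sufficiently large $T$ and every scheme, $\mathbb P(\phi_c=\phi_J)\to1$ as $h\to0$.*

Indeed, a volume count gives each particle at most $5^d$ neighbors within $2\sigma_{l-1}$. Stage $l$ of the flow therefore starts with $V\le\sigma_{l-1}/2$ and is regular. Take $T$ larger than all the finite arrival times. Theorem 1(a) carries the convergence from each stage to the next, and Theorem 1(b) applies at $\phi_J$.

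For a quench from random positions at a nonexceptional diameter, as in Ref. [1], averaging Theorem 1 over the start gives

$$\lim_{T\to\infty}\lim_{h\to0}\mathbb P(\tau\le T/h)=\mathbb P(T_*<\infty), \tag{3}$$

where $T$ avoids the atoms of the law of $T_*$. The absorption probability as a function of $\phi$ is thus independent of the scheme. Equation (3) is exact for every $r_0>0$. For $r_0=0$, the upper and lower limits agree up to the probability of a nonregular start.

**The equivalence persists in the thermodynamic limit.** The constants in Theorem 1 depend on $N$. To let $N$ grow, one must exclude the formation of dense clumps, in which nearby trajectories separate quickly. We do so with a local energy estimate in the spirit of Fritz [12].

**Theorem 2.** *Let $d\le3$, $\sigma=1$ and $r_0>0$. Fix $\phi$, $\mu$, $T$ and $\gamma>0$. Start a scheme and the flow from the same independent uniform positions. If $N\to\infty$ with $h\le N^{-1-\gamma}$, then with probability tending to one*

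$$\max_{kh\le T}|\mathbf x_k-\mathbf X(kh)|\le N^{-\gamma/3}.$$

*Consequently the residual energy*

$$e(\phi)=\lim_{t\to\infty}\limsup_{N\to\infty}\mathbb E\min\{1,V(\mathbf x_{\lfloor t/h\rfloor})/N\}$$

*and the threshold $\inf\{\phi:e(\phi)>0\}$ are the same for all schemes.*

The norm is the full Euclidean norm on $\mathbb R^{dN}$, so every particle follows the flow.

**Critical behavior near a jammed packing.** Let $\mathbf y$ be a packing of diameter $\sigma_J<1$ with a nonempty contact set $\mathcal C$. Its backbone consists of the particles that have a contact, and the others are rattlers. We assume that $\mathbf y$ is jammed to first order [13]: every backbone displacement other than a uniform translation shortens some contact at first order.

Let $z$ be the largest contact number, so that $z\le12$ in three dimensions. Define

$$\mathcal P=\{f\in[0,1]^{\mathcal C}:f\text{ balances on every particle of }\mathbf y\},\qquad m_*=\max_{f\in\mathcal P}\sum_{c\in\mathcal C}f_c . \tag{4}$$

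Run a scheme for $K$ steps at diameter $\sigma_J+\delta$. Let $\bar a_c$ be the fraction of steps in which contact $c$ overlaps, and $\bar m$ the time-averaged number of overlapping pairs.

**Theorem 3.** *There is $\eta>0$, depending only on $\mathbf y$, with the following property. Take any scheme and any start with $|\mathbf x_0-\mathbf y|\le\eta$. Let $h,\delta\to0$ with $hK\to\infty$ and $h^2K\to0$.*

*(a) If $\delta\le-2z\mu h$, then $\mathbb P(\tau\le K)\to1$.*

*(b) If $\delta>0$, the distance from $\bar a$ to $\mathcal P$ tends to zero in probability, and*

$$m_*\,\frac{\delta}{\delta+z\mu h}-o(1)\;\le\;\mathbb E\,\bar m\;\le\;m_*+o(1). \tag{5}$$

*In particular, $\bar m\to m_*$ in probability if $\delta/h\to\infty$.*

The activity therefore rises from zero to the plateau $m_*$ over a range of diameters of order $z\mu h$. Here $\mu h=2\epsilon/3$ for BRO and $\mu h=\alpha/2$ for SGD and RCD. This bound on the width is uniform in $N$ and $b_f$, although the $o(1)$ terms need not be.

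An isostatic jammed packing has a single self-stress $s$ up to scale, so $\mathcal P$ is a segment. Theorem 3(b) then makes contact activity asymptotically proportional to contact force. For $h\ll\delta\to0$,

$$\bar a_c\to\frac{s_c}{\max s},\qquad \frac{\bar m}{|\mathcal C|}\to\frac{\operatorname{mean}s}{\max s}. \tag{6}$$

This is an exact counterpart of the correlation observed in Ref. [7]. The same ratio appears in the statics of the linear-cost perceptron, as the largest pressure a jammed state can bear [14]. Equation (6) identifies it with the order parameter of the stochastic dynamics.

Any Manna-like onset near $\mathbf y$ must fit inside the $O(h)$ window. The face-centered cubic packing shows how large the rise can be. It is jammed to first order and $f\equiv1$ is balanced, so $m_*=|\mathcal C|$. At every system size, its fraction of active particles goes from zero to one across the window.

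**Discussion.** At small steps, the batch fraction, the kick distribution and reciprocity all drop out of the absorbing threshold. The initial condition remains, through the flow. This reconciles the scheme independence seen in Ref. [1] with the preparation dependence seen in Ref. [6]. The second moment, which singles out $b_f=3/4$, enters only the error bounds and the width of the transition.

We have not derived the value $0.64$, nor treated $N\to\infty$ at fixed $h$, where the universality class inside the window is decided. For quenches with $r_0=0$, we do not know whether collisions of centers leave a trace of the noise.

## Appendix

We lift positions to $\mathbb R^{dN}$. A bond $c$ is a pair $i<j$ together with a periodic image, and has separation vector $\mathbf x_c$ of length $r_c$. For a displacement $\boldsymbol\xi$ we write $\boldsymbol\xi_c=\boldsymbol\xi^i-\boldsymbol\xi^j$, so that $\mathbf F\cdot\boldsymbol\xi=\sum_cf_c\mathbf n_c\cdot\boldsymbol\xi_c$.

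Let $z_i$ count the particles within distance $\sigma$ of particle $i$, and let $m$ count overlapping pairs. Write Eq. (1) as $\mathbf x_{k+1}=\mathbf x_k+h\mathbf G_k$, and let $\mathbb E_k$ denote expectation given the past. Then $\mathbf F_k=\mathbb E_k\mathbf G_k$ is admissible. The Cauchy–Schwarz inequality gives

$$\mathbb E_k|\mathbf G_k|^2\le\mu\sum_iz_i^2,\qquad \mathbb E_k|\mathbf G_k|^2\le2\mu m\max_iz_i. \tag{A1}$$

Constants $C$ and $c$ may change from line to line.

**Existence and uniqueness of the flow.** Define the crowding

$$\Lambda(\mathbf x)=\max_i\sum_{j:\,r_{ij}\le\sigma}\frac1{\max(r_{ij},r_0)}\ \ge\ \max_iz_i .$$

The potential $U$ is a convex function of $r^2/2$, with subderivatives $-f/\max(r,r_0)$ for $f$ as in Eq. (2). Hence, if $\Lambda(\mathbf x)<\infty$,

$$U(|\mathbf x_c+\boldsymbol\xi_c|)\ge U(r_c)-f_c\mathbf n_c\cdot\boldsymbol\xi_c-\frac{f_c|\boldsymbol\xi_c|^2}{2\max(r_c,r_0)}. \tag{A2}$$

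Summing over bonds gives $V(\mathbf x+\boldsymbol\xi)\ge V(\mathbf x)-\mathbf F\cdot\boldsymbol\xi-\Lambda(\mathbf x)|\boldsymbol\xi|^2$. Adding this to the same inequality with the two points exchanged, we obtain

$$(\mathbf F-\mathbf F')\cdot(\mathbf x-\mathbf x')\le[\Lambda(\mathbf x)+\Lambda(\mathbf x')]\,|\mathbf x-\mathbf x'|^2 \tag{A3}$$

for any forces admissible at $\mathbf x$ and $\mathbf x'$.

On the open set $\{\Lambda<\infty\}$, the sets of admissible forces are nonempty, convex and uniformly bounded, and have closed graph. Such a differential inclusion has solutions that continue up to the boundary of the set [15]. Since $\Lambda$ is locally bounded there, Eq. (A3) and Grönwall's inequality give uniqueness.

Now apply Eq. (A2) to the forward and backward increments of a Lipschitz path. At almost every time,

$$\dot U_c=-f_c\mathbf n_c\cdot\dot{\mathbf x}_c \tag{A4}$$

for every admissible $f_c$. Along the flow this sums to $\dot V=-|\dot{\mathbf X}|^2$. In particular, the flow is at rest after $T_*$.

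**Distance between a scheme and the flow.** Suppose the crowding is at most $\Lambda$ everywhere within distance $\rho$ of $\mathbf X([0,T])$, and $\Lambda h\le1$. Put $\boldsymbol\Delta_k=\mathbf x_k-\mathbf X(kh)$. We claim

$$\mathbb P\Big(\max_{kh\le T}|\boldsymbol\Delta_k|\ge\rho\Big)\le\frac{e^{8\Lambda T}\left(|\boldsymbol\Delta_0|^2+2\mu\Lambda Nh\right)}{\rho^2}. \tag{A5}$$

This is a stochastic version of the Euler estimate for one-sided Lipschitz inclusions [16].

Stop the process when $|\boldsymbol\Delta_k|\ge\rho$. Until then, $|\mathbf F_k|$ and $|\dot{\mathbf X}|$ are at most $\Lambda\sqrt N$. For $t\in[kh,(k+1)h]$, split $\boldsymbol\Delta_k$ into $\mathbf x_k-\mathbf X(t)$ and $\mathbf X(t)-\mathbf X(kh)$. Equation (A3) gives

$$\boldsymbol\Delta_k\cdot(\mathbf F_k-\dot{\mathbf X}(t))\le4\Lambda|\boldsymbol\Delta_k|^2+4\Lambda^3Nh^2+2\Lambda^2Nh .$$

By Eq. (A1) and $\mu\ge1$, we also have $\mathbb E_k|\boldsymbol\Delta_{k+1}-\boldsymbol\Delta_k|^2\le4\mu\Lambda^2Nh^2$. Therefore

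$$\mathbb E_k|\boldsymbol\Delta_{k+1}|^2\le(1+8\Lambda h)|\boldsymbol\Delta_k|^2+16\mu\Lambda^2Nh^2 .$$

Thus $(1+8\Lambda h)^{-k}(|\boldsymbol\Delta_k|^2+2\mu\Lambda Nh)$ is a nonnegative supermartingale, and its maximal inequality is Eq. (A5).

For $\boldsymbol\Delta_0=0$ and fixed $N,\Lambda,T,\rho$, the probability is in fact at most $e^{-c/h}$ for small $h$. Because the weights are bounded, the same computation holds pathwise in the form

$$|\boldsymbol\Delta_{k+1}|^2\le(1+8\Lambda h)|\boldsymbol\Delta_k|^2+Ch^2+2h\boldsymbol\Delta_k\cdot(\mathbf G_k-\mathbf F_k).$$

Hence $(1+8\Lambda h)^{-k}|\boldsymbol\Delta_k|^2\le CTh+M_k$, where $M$ is a martingale with at most $T/h$ increments, each of size $O(h)$. Azuma's inequality gives the bound.

**Exceptional diameters and critical energies.** A semialgebraic set has finitely many connected components. Any two points of a component are joined within it by a continuous path that is $C^1$ except at finitely many points [17]. We use this twice, with positions restricted to one closed box.

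First consider the set of triples $(\mathbf x,\sigma,s)$ in which $s$ is a self-stress of the packing $\mathbf x$ and $\sum s_c=1$. Along a path in this set, $r_c-\sigma$ is nonnegative and vanishes wherever $s_c>0$, so its derivative vanishes there too. Hence $\dot\sigma=\sum_cs_c\mathbf n_c\cdot\dot{\mathbf x}_c=0$. There are therefore finitely many exceptional diameters.

Next fix $\sigma$ and consider the pairs $(\mathbf x,f)$ with $\Lambda(\mathbf x)<\infty$ and admissible force zero. By Eq. (A4), $V$ is constant along paths in this set. So $V$ takes finitely many values on it, which we call critical energies.

**Proof of Theorem 1.** Fix a finite $T$, with $T>T_*+1$ if $T_*$ is finite. By regularity, the crowding is bounded near $\mathbf X([0,T])$. For fixed $A$ and small $\omega$, Eq. (A5) shows that

$$\max_{kh\le T}|\boldsymbol\Delta_k|\le A\omega \tag{A6}$$

with probability at least $1-C/A^2$. If $T_*=\infty$, then $V\ge V(\mathbf X(T))>0$ along the flow up to time $T$. Since $V$ is Lipschitz and $T$ is arbitrary, part (b) follows.

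*Lower bound in (a).* There are $\kappa,V_0>0$ such that every admissible force has $|\mathbf F|\ge\kappa$ when $0<V\le V_0$. Otherwise, take a convergent sequence of pairs $(\mathbf x,f)$ with $0<V\to0$ and $\mathbf F\to0$. Each member has an overlap, so $\max f_c=1$. The limit is then a packing with a self-stress, which is excluded.

It follows that $V(\mathbf X(t))\ge\min\{V_0,\kappa^2(T_*-t)\}$ for $t<T_*$. On the event (A6), this gives $h\tau\ge T_*-CA\omega$.

*Upper bound in (a).* We adapt the perceptron convergence argument [18]. Gordan's alternative states that a finite family of vectors either has a vanishing nontrivial nonnegative combination, or has positive inner products with a common vector. Since $\mathbf X(T_*)$ has no self-stress, there is a displacement $\mathbf u$ with $\mathbf n_c\cdot\mathbf u_c\ge1$ on all its contacts. For small $\omega$, the configuration $\mathbf y=\mathbf X(T_*)+\omega\mathbf u$ therefore has $|\mathbf y_c|\ge\sigma+\omega$ on every bond.

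Let $D_k=|\mathbf x_k-\mathbf y|^2$. While $D_k\le\sigma\omega/4$, every overlapping bond has $r_c\ge\sigma/2$, and

$$\mathbf n_c\cdot(\mathbf y_c-\mathbf x_c)\ge|\mathbf y_c|-r_c-\frac{|\mathbf y_c-\mathbf x_c|^2}{2r_c}\ge\omega-\frac{2D_k}\sigma\ge\frac\omega2 .$$

The first inequality is equivalent to $(|\mathbf y_c|-r_c)^2\ge0$. For small $h$ we have $\omega\ge4\mu Nh$. Before absorption $m\ge1$, so Eq. (A1) gives

$$\mathbb E_kD_{k+1}-D_k\le-h\omega m+2\mu Nh^2m\le-h\omega/2 .$$

At step $\lceil T_*/h\rceil$, the event (A6) gives $D\le(A+|\mathbf u|)^2\omega^2$. From then on, stop at absorption or when $D>\sigma\omega/4$. The stopped $D$ is a nonnegative supermartingale. Its maximum is therefore $O(\omega^2)$ in probability, and the second kind of stop has probability $O(\omega)$. By optional stopping, the expected number of further steps is at most $2(A+|\mathbf u|)^2\omega/h$. This proves (a).

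*Part (c).* Let $\Omega$ be the component, taken on the torus. It is compact, so the crowding is bounded on a neighborhood of it. Choose $E_1>V(\mathbf X(t_0))$ and $g>0$ such that $E_1+2g\le E$ and $[E_1,E_1+g]$ contains no critical energy. By compactness, $|\mathbf F|\ge\kappa'>0$ on the part of $\Omega$ with energy in this interval. Any flow started in $\Omega'=\Omega\cap\{V\le E_1+g\}$ thus stays in $\Omega'$, and has $V\le E_1$ after time $T_1=g/\kappa'^2$.

Choose $\rho$ small enough for Eq. (A5), and such that $V$ changes by less than $g$ over distance $\rho$. By Eq. (A6), the scheme is in $\Omega'$ at step $\lceil t_0/h\rceil$ with probability tending to one. Divide later time into blocks of $\lceil T_1/h\rceil$ steps, and compare each block with the flow restarted at its first point.

If the two stay within $\rho$, the segments joining them lie in $\{V\le E\}$. The scheme then remains in $\Omega$ and ends the block in $\Omega'$. Each block fails with probability at most $e^{-2c/h}$ for some $c>0$. A union bound over $e^{c/h}$ blocks completes the proof. ∎

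**Proof of Theorem 2.** Constants in this proof are independent of $N$. Set

$$\ell=\frac{\log N}{\sqrt{\log\log N}},\qquad R=\ell^{0.6},\qquad q=\ell^{0.1}.$$

Divide the box into equal cubic cells $B$ of diameter between $1/4$ and $1/2$, with occupancies $N_B$. For a cell center $\zeta$, let $\chi(\cdot)=e^{-\operatorname{dist}(\cdot,\zeta)/R}$. Write $\chi_i$ and $\chi_B$ for its values at $\mathbf X^i$ and at the center of $B$. Define

$$W_\zeta=\tfrac12\sum_i\chi_i\sum_{j\ne i}U(r_{ij}),\qquad Y=R^d+\max_\zeta W_\zeta .$$

Two particles in one cell have $U\ge1/2$. Each cell interacts with a bounded number of others, $U\le1$, and $\sum_B\chi_B\le CR^d$. Therefore $R^d+W_\zeta$ and $R^d+\sum_B\chi_BN_B^2$ agree up to constant factors. In particular,

$$\max_BN_B\le C\sqrt Y,\qquad\sum_i\chi_iz_i^2\le C\sum_B\chi_BN_B^3\le CY^{3/2}. \tag{A7}$$

*Growth of the local energy.* Put $\mathbf v^i=\dot{\mathbf X}^i$. By Eq. (A4),

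$$\dot W_\zeta=-\sum_i\chi_i|\mathbf v^i|^2-\frac12\sum_{i\ne j}(\chi_j-\chi_i)f_{ij}\,\mathbf n^{ij}\cdot\mathbf v^i+\frac12\sum_{i\ne j}\dot\chi_iU(r_{ij}).$$

Interacting pairs have $|\chi_j-\chi_i|\le2\chi_i/R$, and $|\dot\chi_i|\le\chi_i|\mathbf v^i|/R$. Hence

$$\dot W_\zeta\le\sum_i\chi_i\Big(-|\mathbf v^i|^2+\frac{3z_i|\mathbf v^i|}{2R}\Big)\le\frac1{R^2}\sum_i\chi_iz_i^2\le\frac{CY^{3/2}}{R^2}. \tag{A8}$$

*Initial value.* We show that $Y(0)\le C_0\ell^2$ with probability tending to one. In $\sum_B\chi_BN_B^2$, cells with $N_B\le q$ contribute at most $Cq^2R^d\le C\ell^2$. This is where $d\le3$ is used. Cells farther than $2R\log N$ from $\zeta$ contribute at most $1$.

The remaining cells contribute at most $\ell^2$ unless they hold at least $\ell$ particles in total. In that case, some $J=\lceil\ell/q\rceil$ cells within $2R\log N$ of $\zeta$ hold at least $\ell$ particles. There are at most $(CR\log N)^{dJ}=N^{o(1)}$ choices of these cells. For each choice, the binomial tail is at most

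$$(CJ/\ell)^\ell=N^{-(0.1+o(1))\sqrt{\log\log N}}.$$

A union bound over the choices and the $O(N)$ centers proves the claim.

*Conclusion.* While $Y\le2C_0\ell^2$, Eq. (A8) limits its growth up to time $T$ to $CT\ell^{1.8}=o(\ell^2)$. So $Y\le2C_0\ell^2$ throughout $[0,T]$ for large $N$, and every cell holds at most $C\ell$ particles.

All configurations within distance $1/2$ of the flow therefore have crowding at most $\Lambda=C\ell/r_0=o(\log N)$. With $\rho=N^{-\gamma/3}$, the right side of Eq. (A5) is at most $N^{-\gamma/3+o(1)}$, which proves the first assertion.

Near the flow, $V$ has Lipschitz constant at most $\Lambda\sqrt N$. The energies of the scheme and the flow thus differ by $o(N)$, and $e(\phi)$ may be computed from the flow alone. The limit in $t$ exists because $V$ decreases along the flow. ∎

**Proof of Theorem 3.** Decompose the backbone part of $\mathbf x_k-\mathbf y$ orthogonally into a uniform translation $\mathbf b_k$ and a remainder $\boldsymbol\xi_k$. Put $D_k=|\boldsymbol\xi_k|^2$ and $\lambda=|\delta|+h$.

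Let $\nu$ be the first step at which $|\boldsymbol\xi_k|>2\eta$ or $|\mathbf b_k-\mathbf b_0|>\eta$. For small $\eta$ and $\delta$, only bonds in $\mathcal C$ can overlap before $\nu$, and the rattlers do not move.

*One-step inequality.* Let $\mathbf n_c^0$ be the contact directions of $\mathbf y$. For $c\in\mathcal C$, both $\mathbf n_c\cdot\boldsymbol\xi_c$ and $\mathbf n_c^0\cdot\boldsymbol\xi_c$ equal $r_c-\sigma_J+O(D)$. The sum of $r_c-\sigma_J$ over overlapping bonds is $-V+\delta m$. With Eq. (A1), we obtain

$$\mathbb E_kD_{k+1}-D_k\le2h\Gamma_k,\qquad\Gamma=-V+(\delta+z\mu h+CD)\,m. \tag{A9}$$

Its time average plays the role of a fluctuation–dissipation relation for SGD [19].

We need two lower bounds on the energy:

$$V\ge\kappa|\boldsymbol\xi|-C|\delta|-CD,\qquad V\ge\delta m_*-CD. \tag{A10}$$

For the first, jamming and compactness of the unit sphere give $\sum_c\max(0,-\mathbf n_c^0\cdot\boldsymbol\xi_c)\ge\kappa|\boldsymbol\xi|$ with $\kappa>0$. For the second, take a maximizer $f$ in Eq. (4). Then $V\ge\sum_cf_c(\sigma-r_c)$, and the term linear in $\boldsymbol\xi$ cancels by force balance.

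For small $\eta$, the first bound implies

$$\Gamma\le-\tfrac12\kappa|\boldsymbol\xi|+C\lambda. \tag{A11}$$

Hence there is a constant $A\ge1$ such that $\Gamma\le-\kappa|\boldsymbol\xi|/4$ whenever $|\boldsymbol\xi|\ge A\lambda$.

*Confinement.* Admissible forces sum to zero, so $\mathbf b_k$ is a martingale up to $\nu$. Both it and the martingale part of $D_k$ have increments $O(h)$. By Doob's inequality, their largest excursions in $K$ steps are $O(h\sqrt K)$ in probability, which tends to zero.

Fix $\eta'\le\eta$. The drift of $D$ is negative when $|\boldsymbol\xi|\ge\eta'$, so a passage of $|\boldsymbol\xi|$ from $\eta'$ to $2\eta'$ requires a martingale excursion of at least $3\eta'^2-O(h)$. The probability of such a passage by step $\min(\nu,K)$ therefore vanishes. In particular, $\mathbb P(\nu\le K)\to0$.

*Part (a).* Here $\delta+z\mu h\le\delta/2\le-\lambda/4$. If $m\ge1$ and $|\boldsymbol\xi|<A\lambda$, then $\Gamma\le-\lambda/8$ for small $\lambda$. Together with Eq. (A11), this gives $\Gamma\le-cQ$ before absorption, where $Q=\sqrt{D+\lambda^2}$. By concavity of the square root,

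$$\mathbb E_kQ_{k+1}-Q_k\le h\Gamma_k/Q_k\le-ch .$$

Thus $\mathbb E\min(\tau,\nu)\le C/h=o(K)$, and (a) follows.

*Lower bound in (b).* Let $k_1$ be the first step with $|\boldsymbol\xi|\le A\lambda$. Fix $\eta'\le\eta$, and let $k_2$ be the first later step with $|\boldsymbol\xi|>2\eta'$. Truncate both at $\min(\nu,K)$, and write

$$\langle Z\rangle=\frac1K\,\mathbb E\sum_{k_1\le k<k_2}Z_k .$$

The drift bound on $Q$ also holds before $k_1$, so $\mathbb Ek_1=o(K)$. With confinement, this gives $\langle1\rangle\to1$.

Summing Eq. (A9) from $k_1$ to $k_2$ yields

$$\langle\Gamma\rangle\ge-\frac{A^2\lambda^2}{2hK}=-o(\lambda).$$

Equation (A11) then gives $\langle|\boldsymbol\xi|\rangle\le C\lambda$, and so $\langle D\rangle\le C\eta'\lambda$, with $C$ independent of $\eta'$. Inserting the second bound of Eq. (A10) into $\langle\Gamma\rangle$, we find

$$(\delta+z\mu h)\langle m\rangle\ge\delta m_*\langle1\rangle-C\eta'\lambda-o(\lambda).$$

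Divide by $\delta+z\mu h\ge\lambda$ and use $\mathbb E\bar m\ge\langle m\rangle$. Since $\eta'$ is arbitrary, the lower bound in Eq. (5) follows.

*Upper bound in (b).* On the event $\nu>K$, the displacement $\mathbf x_K-\mathbf x_0$ is bounded. It equals $h\sum_{k<K}\mathbf F_k$ plus a martingale of size $O(h\sqrt K)$. Hence $K^{-1}\sum_{k<K}\mathbf F_k\to0$ in probability.

The estimates above also show that the time average of $|\boldsymbol\xi_k|$ vanishes in probability. We may therefore replace $\mathbf n_c$ by $\mathbf n_c^0$ in this sum, so the forces $\bar a_c$ balance on $\mathbf y$ up to a vanishing error. By compactness of $[0,1]^{\mathcal C}$, the distance from $\bar a$ to $\mathcal P$ tends to zero in probability.

Consequently $\bar m\le m_*+o(1)$ in probability, and also in expectation because $\bar m$ is bounded. If $\delta/h\to\infty$, then $\mathbb E\bar m\to m_*$, and this one-sided bound forces $\bar m\to m_*$ in probability. ∎
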